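\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\as{\alpha_s}
\def\rd{\mathrm{d}}
\def\Li{\mathrm{Li}_2}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}

\title{The Light Hemisphere Mass and Narrow Jet Broadening distributions at next-to-next-to-leading logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the resummation of the light hemisphere mass and the narrow jet broadening in $e^+e^-$ annihilation to next-to-next-to-leading logarithmic accuracy, non-global logarithms included. The non-global factors follow from one finite evolution equation in four dimensions. They hold to all orders in the planar limit, and have exact colour dependence through $\cO(\as^3)$. We solve the equation analytically through three loops. This also gives, in closed form, the two-loop veto rate of a colour dipole and the $\as^3L^2$ non-global logarithm of the hemisphere soft function.
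\end{abstract}

\section{Introduction}

Hemisphere event shapes in $e^+e^-$ annihilation come in pairs, since one may record the larger or the smaller of two values. The larger is a three-jet variable. Its logarithms were first resummed by coherent branching \cite{CTTW,DLMS} and are now known to next-to-next-to-leading logarithmic (NNLL) accuracy or better \cite{CS,BB}. The smaller is a four-jet variable. Burby and Glover \cite{BG} resummed the first two towers of logarithms for the light hemisphere mass $\rho_L$ and the narrow jet broadening $B_N$, in the form $2\Sigma_q-\Sigma_q^2$ with $\Sigma_q$ the single-jet probability.

Dasgupta and Salam \cite{DS} then showed that next-to-leading logarithmic (NLL) accuracy in the exponent needs a further, non-global, factor. It obeys the BMS equation at large $N_c$ \cite{BMS}, has been computed numerically for $N_c=3$ \cite{HHU}, and has been expanded to five and six loops \cite{SZ,KD,six}. Factorisation theorems exist for both variables \cite{BPS,BRS}. The most accurate resummations we know of are NLL for $B_N$ \cite{BRS} and NLL$'$ for $\rho_L$ \cite{BBS}. The latter includes one-loop matching but not two-loop non-global evolution. The two-loop kernel is known \cite{CH,BRX} and has been applied numerically to energy vetoes \cite{BDM,BSX,PS,Higgs}. For hemisphere masses the subleading non-global logarithm is known analytically at two loops \cite{KSSZ,HLSWZ,BPS}, while the three-loop hemisphere soft function is still modelled \cite{CZ}.

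Here we derive the NNLL resummation of both distributions, Eq.~(\ref{eq:main}), and calculate its subleading non-global logarithms through three loops, Eqs.~(\ref{eq:lng}) and (\ref{eq:hemi}). The factorisation theorems, the two-loop kernel and the global resummations are taken from the literature.

Let the plane normal to the thrust axis $\mathbf n_T$ divide an event of energy $Q$ into hemispheres $H_1$, $H_2$, and put
\begin{equation}
\rho_i=\frac1{Q^2}\Big(\sum_{k\in H_i}p_k\Big)^2,\qquad
B_i=\frac1{2Q}\sum_{k\in H_i}|\mathbf p_k\times\mathbf n_T| .
\end{equation}
With $v_i$ standing for either quantity, $R_{\min}(v)$ and $R_{\max}(v)$ are the fractions of events in which $\min v_i<v$ and $\max v_i<v$. We count $\as L$ as of order one, where $L=\ln(1/v)$. A factor is NNLL accurate if its relative error in this counting is $\cO(\as^2)$, so that its logarithm contains all terms down to $\as^nL^{n-1}$. Corrections that vanish as a power of $v$ are dropped. We use
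\begin{equation}
a=\frac{C_A\as}{4\pi},\qquad r=\frac{2C_F}{C_A},\qquad n=\frac{N_f}{C_A},\qquad \lambda(x)=-\ln(1-x).
\end{equation}
The planar limit is $N_c\to\infty$ at fixed $a$ and $n$, so that $r=1$.

\section{Dipole branching}

We write a massless momentum as
\begin{equation}
k=\frac\omega2\big(1+|z|^2,\;2\,\mathrm{Re}\,z,\;2\,\mathrm{Im}\,z,\;1-|z|^2\big),\qquad k_T=\omega|z| .
\end{equation}
The measured jet lies at $z=\infty$. The unmeasured hemisphere is the unit disc, with indicator function $\theta_z$. A dipole with ends $z_i$, $z_j$ radiates with probability $2a\,(\rd\omega/\omega)\,W_{ij}\,\rd^2z/\pi$, where
\begin{equation}
W_{ij}(z)=\frac{|z_i-z_j|^2}{|z-z_i|^2|z-z_j|^2}.
\end{equation}
The transverse momentum in the dipole rest frame is $\omega/\sqrt{W_{ij}}$. We abbreviate $\int\rd^2z/\pi$ by $\int_z$.

The first input is factorisation \cite{BPS,BRS}. The Laplace transform of the distribution of one hemisphere is
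\begin{equation}
\label{eq:fact}
\sum_{f=q,\bar q,g}J_f\sum_m\big\langle\mathcal H^f_m\otimes S_m\big\rangle .
\end{equation}
Here $\mathcal H_m^f$ describes one hard parton of flavour $f$ in the measured hemisphere and $m$ in the other. It is the same for both variables. $S_m$ is the soft function of the corresponding Wilson lines. $J_f$ is the jet function that also appears in the two-hemisphere formula $HJ_qJ_{\bar q}S_{\rm both}$. For the broadening, each jet carries an integral over the variable conjugate to its recoil.

We divide $S_m$ by $\sqrt{S_{\rm both}}$, where $S_{\rm both}$ has the colour charge of $f$ and the same measurement in both hemispheres. Radiation at $|z|\gg1$ resolves only the total charge inside the disc. It therefore cancels in the ratio, together with all collinear and rapidity logarithms, in accordance with the anomalous dimensions of Refs.~\cite{BPS,BRS}. In the planar limit the ratio is a product of dipole functions $G_{ij}$.

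The second input is the two-loop evolution of Wilson lines, in the scheme where the factorisation scale $\mu$ bounds the dipole transverse momentum \cite{CH,CHH}. Its kernel is the conformal part of the next-to-leading Balitsky--Kovchegov kernel \cite{BC}. The evolution variable is
\begin{equation}
t(\mu_s,\mu)=2\int_{\mu_s}^{\mu}\frac{\rd\mu'}{\mu'}\,a(\mu')\Big(1+\frac{\as(\mu')}{2\pi}K\Big),\qquad
K=C_A\Big(\frac{67}{18}-\zeta_2\Big)-\frac59N_f ,
\end{equation}
with two-loop running. Real partons above the soft scale $\mu_s$ must lie in the disc, so
\begin{align}
\label{eq:evol}
\partial_tG_{ij}&=\int_z\theta_zW_{ij}\,(G_{iz}G_{zj}-G_{ij})-\ell_{ij}G_{ij}+\frac{a(\mu)}2M_{ij},\\
M_{ij}&=\int_{z_1,z_2}W_{ij}(z_1)W_{ij}(z_2)\Big\{k_g\big[2\theta_1\theta_2G_{i1}G_{12}G_{2j}-V_1-V_2\big]\nonumber\\
&\hspace{4.2cm}+n\,k_f\big[2\theta_1\theta_2G_{i1}G_{12}^{\,r-1}G_{2j}-V_1-V_2\big]\Big\},\nonumber
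\end{align}
where $V_l=\theta_lG_{il}G_{lj}$. The factor $G_{12}^{\,r-1}$ is unity in the planar limit and is explained below. In terms of
\begin{equation}
e^{\eta+i\phi}=\frac{(z_1-z_i)(z_2-z_j)}{(z_1-z_j)(z_2-z_i)},\qquad D=2(\cosh\eta-\cos\phi),
\end{equation}
the kernels are $k_g=k_0-4k_1+k_2+k_3$ and $k_f=k_1-k_0$, with
\begin{equation}
\begin{aligned}
k_0&=\frac{2(\eta\coth\eta-1)}{D^2},& k_1&=\frac{\eta}{D\sinh\eta},\\
k_2&=\eta e^{-\eta}\Big(\frac2D+\frac1{\sinh\eta}\Big),\qquad& k_3&=\frac{2e^{-\eta}}D\ln(De^\eta).
\end{aligned}
\end{equation}

The coefficient $\ell_{ij}$ is the integral of $W_{ij}$ over $|z|>1$. In $S_{\rm both}$ all real wide-angle emission is vetoed, so away from the jet directions its evolution consists of the virtual term alone. Dividing by its square root thus replaces $W_{i\infty}$ by $W_{i\infty}-W_{0\infty}$ in $\ell_{i\infty}$ and leaves $M_{i\infty}$ unchanged. Hence
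\begin{equation}
\label{eq:ell}
\ell_{ij}=\ln\frac{|1-z_i\bar z_j|^2}{(1-|z_i|^2)(1-|z_j|^2)}=\sum_{m\ge1}\frac{|z_i^m-z_j^m|^2}{m},\qquad
\ell_{i\infty}=\lambda(|z_i|^2).
\end{equation}

Three configurations are needed: the Born one; a quark at $z_2$ and a gluon at $z_3$ opposite an antiquark jet; and a quark pair at $z_2$, $z_3$ opposite a gluon jet. Their normalised soft functions are
\begin{equation}
\label{eq:S3}
g=G_{0\infty}^{\,r},\qquad
\cS_q(z_2,z_3)=G_{23}G_{3\infty}G_{2\infty}^{\,r-1},\qquad
\cS_g(z_2,z_3)=G_{2\infty}G_{3\infty}G_{23}^{\,r-1}.
\end{equation}
For $r=1$ these are the planar products. For any $N_c$ the exponents are the colour charges $-2\,\mathbf T_i\cdot\mathbf T_j/C_A$, which are numbers for two or three partons. Single emission and correlated double emission are both sums over dipoles \cite{CG}. So $\cS_q$ and $\cS_g$ are exact through $t^2$, and as they multiply $\as$ this suffices at three loops.

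For $g$ we use non-abelian exponentiation \cite{NAE}. At three loops $\ln g$ contains only $C_FC_A^2$, $C_FC_AN_f$, $C_F^2N_f$ and $C_FN_f^2$. (The $d^{abc}$ terms are odd under exchange of a soft quark and antiquark, and integrate to zero.) The planar limit fixes all of these except for the split between the second and the third. The $C_F^2N_f$ term comes from a gluon radiated by a soft quark pair. That pair is a colour octet, so $-2\,\mathbf T_1\cdot\mathbf T_2/C_A=r-1$, which is the exponent inserted in $M_{ij}$. Eqs.~(\ref{eq:evol}) and (\ref{eq:S3}) therefore have exact colour dependence through $\cO(\as^3)$.

\section{The probabilistic decomposition}

Let $R(v)$ be the probability that a hemisphere chosen at random has $v_i<v$. Inclusion and exclusion give the exact relation
\begin{equation}
\label{eq:incl}
R_{\min}=2R-R_{\max}.
\end{equation}
When both hemispheres are restricted at the same scale, they are correlated only through non-logarithmic $\cO(\as^2)$ terms. At NNLL we thus have $R_{\max}=\Sigma_q^2$, where $\Sigma_q$ is the inverse transform of $J_q\sqrt{HS_{\rm both}}$, normalised to the total cross section. It is given in Ref.~\cite{CS} for the mass and in Ref.~\cite{BB} for the broadening. Its gluon counterpart $\Sigma_g$ is needed only at NLL. It follows from the quark formulae of Refs.~\cite{CTTW,DLMS} on replacing $C_F$ by $C_A$ in the soft terms, and $-\frac32C_F$ by $-(11C_A-2N_f)/6$ in the hard collinear term.

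It remains to divide the hard functions by $\sqrt H$ at $\mu=Q$. There they have no large logarithms, and only three-parton states are required. Let parton 1 be alone in the measured hemisphere. Put $z_3=z$, $x=|z|^2$ and $w=\omega_3/\omega_2$. Momentum conservation gives $z_2=-wz$ and the energy fractions
\begin{equation}
\xi_1=1-xw,\qquad \xi_2=\frac{1+xw^2}{1+w},\qquad \xi_3=\frac{w(1+x)}{1+w}.
\end{equation}
Parton 1 defines the thrust axis if $x(1+2w)<1$ and $xw(2+w)<1$. We call this constraint $\Theta_T$. According to whether the gluon is parton 3 or parton 1, the tree-level $q\bar qg$ probability is
\begin{equation}
ra\,\frac{\xi_1^2+\xi_2^2}{1+w}\,\frac{\rd x}x\frac{\rd w}w
\qquad\text{or}\qquad
ra\,\frac{\xi_2^2+\xi_3^2}{\xi_1}\,\rd x\,\rd w .
\end{equation}
These agree with Eqs.~(2.14) and (2.18) of Ref.~\cite{BBS}.

The measured jet now has energy $\xi_1Q/2$. At fixed jet mass or summed transverse momentum, this changes the length of the vetoed rapidity interval by $\ln\xi_1$ for every $k_T$ between $vQ$ and $Q$. The emission density is $(2C_f\as/\pi)\,\rd k_T/k_T$ per unit rapidity, so $\Sigma_f$ is multiplied by
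\begin{equation}
\xi_1^{-4C_ft/C_A}.
\end{equation}
For the mass, the first-order term can be read off the one-loop double logarithm $-(C_f\as/2\pi)\ln^2(\xi_1^2/\rho)$. This factor plays no role at NLL but is needed here.

Emissions with $k_T<Q$ are already generated by Eq.~(\ref{eq:evol}) and must be subtracted. In the soft limit $k_T^2=xw^2Q^2$. The quark and antiquark channels each have probability $\frac12$ of being selected, and together they give
\begin{align}
\label{eq:Hq}
H_q(t)=ra(Q)\int_0^1\frac{\rd x}x\int_0^\infty\frac{\rd w}w\Big\{&\Theta_T\frac{\xi_1^2+\xi_2^2}{1+w}\big[\xi_1^{-2rt}\cS_q(-wz,z)-g\big]\nonumber\\
&-2\,\Theta(1-xw^2)\big[\cS_q(0,z)-g\big]\Big\},
\end{align}
plus an $\cO(\as)$ constant times $g$. Both square brackets vanish in the collinear limit $x\to0$, and the two lines cancel in the soft limit $w\to0$, so $H_q$ is finite. The gluon channel gives
\begin{equation}
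\label{eq:Hg}
H_g(t)=\frac{ra(Q)}2\int_0^1\rd x\int_0^\infty\rd w\,\Theta_T\,\frac{\xi_2^2+\xi_3^2}{\xi_1}\,\xi_1^{-4t}\,\cS_g(-wz,z).
\end{equation}

The constant needs no loop calculation. Three partons always have $\min v_i=0$. Hence $R_{\min}=1+\cO(\as^2)$, and Eq.~(\ref{eq:incl}) gives $R=\Sigma_q+\cO(\as^2)$. Since $g-1$ and $H_q$ both start at $\cO(\as^2)$, the constant is $-H_g(0)$.

\section{All-orders resummation at NNLL}

We next need the initial condition for Eq.~(\ref{eq:evol}). Let $\nu$ be conjugate to $v$. For the mass, a soft gluon outside the disc has weight $e^{-\nu\omega/Q}$. Its energy integral, cut off at $\omega=\mu\sqrt{W_{ij}}$, gives
\begin{equation}
G_{ij}=1-2a\int_z(1-\theta_z)W_{ij}\ln\frac{\mu\sqrt{W_{ij}}}{\mu_s},\qquad \mu_s=\frac{Qe^{-\gamma_E}}{\nu}.
\end{equation}

For the broadening the weight is $\exp[-(\nu+ib\cos\varphi)\,\omega|z|/2Q]$. Here $\mathbf b$ is conjugate to the recoil, and $\varphi$ is the azimuth relative to it. At NNLL the one-loop term is inserted only once, and the remaining evolution is invariant under rotations about the thrust axis. We may therefore average over the direction of $\mathbf b$, using
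\begin{equation}
\int_0^{2\pi}\frac{\rd\varphi}{2\pi}\ln(\nu+ib\cos\varphi)=\ln\frac{\nu(1+y)}2,\qquad y=\sqrt{1+b^2/\nu^2}.
\end{equation}
Recoil thus enters the non-global factor only by multiplying $\mu_s$ by $4/(1+y)$. For both variables,
\begin{equation}
\label{eq:init}
G_{ij}\big|_{t=0}=1+a(\mu_s)\,s_{ij},\qquad
s_{ij}=-\int_z(1-\theta_z)\,W_{ij}\ln\big(|z|^{2\kappa}W_{ij}\big),
\end{equation}
with $\kappa=0$ for the mass and $\kappa=1$ for the broadening. When $j=\infty$ the integrand for $z_i=0$ is subtracted, as it was in $\ell_{i\infty}$.

To invert the transforms, we expand $g$ in $\ln(\mu_s/\bar\mu)$ about a fixed scale $\bar\mu$. Each derivative costs a power of $\as$. Only the linear term matters, and it vanishes if $\ln\bar\mu$ is the mean of $\ln\mu_s$ under the NLL inversion integral.

Let $R'=-\partial\ln\Sigma_q/\partial L$ at leading logarithmic accuracy. The NLL integrand is proportional to $\mu_s^{R'}$ \cite{CTTW,DLMS}, and the integrals are
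\begin{equation}
\int\frac{\rd\nu}{2\pi i\,\nu}e^{\nu v}\nu^{-R'}=\frac{v^{R'}}{\Gamma(1+R')},\qquad
I(R')=\int_1^\infty\frac{\rd y}{y^2}\Big(\frac4{1+y}\Big)^{R'},
\end{equation}
the second being present only for the broadening. Differentiating with respect to $R'$ gives the mean,
\begin{equation}
\label{eq:mubar}
\bar\mu=vQ\,\exp\Big[-\gamma_E-\psi(1+R')+\kappa\frac{I'(R')}{I(R')}\Big].
\end{equation}

Collecting these results in Eq.~(\ref{eq:incl}), we obtain
\begin{equation}
\label{eq:main}
\boxed{\;R_{\min}(v)=2\,\Sigma_q(v)\Big[\big(1-H_g(0)\big)\,g(t)+H_q(t)\Big]+2\,\Sigma_g(v)H_g(t)-\Sigma_q(v)^2\;}
\end{equation}
where $t=t(\bar\mu,Q)$ and the dipole functions solve Eqs.~(\ref{eq:evol}) and (\ref{eq:init}) with $\mu_s=\bar\mu$. It is enough to keep $M_{ij}$ and $s_{ij}$ to first order in $g$, and to omit them in $H_q$ and $H_g$.

Setting $H_q=H_g=0$ and $g=1$ returns the formula of Ref.~\cite{BG}. Keeping the lowest-order $g$ returns the NLL results of Refs.~\cite{DS,BPS,BRS}. In the counting of Ref.~\cite{BG}, Eq.~(\ref{eq:main}) contains the four towers $\as^nL^{2n},\dots,\as^nL^{2n-3}$ with exact colour factors.

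\section{Analytic results}

We now solve Eq.~(\ref{eq:evol}) through $\cO(\as^3)$. The result is
\begin{equation}
\label{eq:lng}
\frac{\ln g}{r}=-\zeta_2t^2+\frac23\zeta_3t^3-\frac{\gamma_{0\infty}}2\int_0^ta\,\rd t'-2(1+\kappa)\zeta_3\,a(\bar\mu)\,t+c_2\,a\,t^2+\cO(t^4,at^3),
\end{equation}
where
\begin{align}
\gamma_{0\infty}&=-4\zeta_3-\frac{44}3\zeta_2+\frac23+n\Big(\frac83\zeta_2-\frac23\Big),\\
\label{eq:c2}
c_2&=\Big(2\kappa-\frac{15}4\Big)\zeta_4+11\zeta_3+\frac56+n\Big[2\zeta_3-\frac16-r\Big(2\zeta_3+\frac13\Big)\Big].
\end{align}
The scale of $a$ in the $c_2$ term matters only at $\cO(\as^4)$, so $c_2$ can be computed at fixed coupling.

Define the linearised kernel $(\cK f)_{ij}=\int_z\theta_zW_{ij}(f_{iz}+f_{zj}-f_{ij})$. Most azimuthal averages, written $\langle\cdots\rangle$, follow from Poisson's formula,
\begin{equation}
\Big\langle\frac{F(qe^{i\phi})}{|1-qe^{i\phi}|^2}\Big\rangle=\frac{F(q^2)}{1-q^2},
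\end{equation}
valid for $0<q<1$ and $F$ analytic in the disc. The lowest-order solution is known \cite{SZ}. It supplies the first two terms of Eq.~(\ref{eq:lng}), and through $t^2$ it reads
\begin{equation}
\label{eq:LL}
\ln G_{ij}=-\ell_{ij}t-\big[\zeta_2-\Li(e^{-\ell_{ij}})\big]t^2,\qquad
\ln G_{i\infty}=-\ell_{i\infty}t-\zeta_2t^2 .
\end{equation}
This already makes $H_q$ and $H_g$ explicit double integrals through $\cO(\as^3)$.

\paragraph{The two-loop kernel on the Born dipole.}
Write $M_{ij}/G_{ij}=-\gamma_{ij}+m_{ij}t+\dots$, and let $\bar k(\eta,\phi)=k(\eta,\phi)+k(-\eta,-\phi)$. The two-loop veto rate is $\gamma_{ij}=\gamma_{ij}[k_g+nk_f]$, where
\begin{equation}
\label{eq:gam}
\gamma_{ij}[k]=\int_{z_1,z_2}\theta_1(1-\theta_2)W_{ij}(z_1)W_{ij}(z_2)\,\bar k .
\end{equation}
Inserting $G=1-\ell t$ and using $\ell_{0z}=\ell_{z\infty}$, we find
\begin{equation}
m_{0\infty}=(2E-P)[k_g]+n\,\big(2E-(r-1)P\big)[k_f].
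\end{equation}
Here $E[k]$ is $\gamma_{0\infty}[k]$ with an extra weight $\ell_{1\infty}$, and $P[k]$ has the weight $\theta_1\theta_2\ell_{12}$ in place of $\theta_1(1-\theta_2)$. For the Born dipole, $k$ depends only on $z_1/z_2$. Integrating over the common scale of $z_1$ and $z_2$ with Eq.~(\ref{eq:ell}), and putting $q=e^{-\eta}$, gives
\begin{align}
\gamma_{0\infty}[k]&=4\int_0^\infty\rd\eta\,\eta\,\langle\bar k\rangle,\qquad
E[k]=2\int_0^\infty\rd\eta\,\langle\bar k\rangle\big[\zeta_2-\Li(q^2)\big],\nonumber\\
P[k]&=4\int_0^\infty\rd\eta\,\Big\langle\bar k\,\Big[\zeta_2+\Li(q^2)-2\sum_{m\ge1}\frac{q^m\cos m\phi}{m^2}\Big]\Big\rangle .
\end{align}
The averages required are
\begin{equation}
\begin{aligned}
\langle\bar k_0\cos m\phi\rangle&=\frac{(\eta\coth\eta-1)(m+\coth\eta)\,q^m}{\sinh^2\eta},\qquad
\langle\bar k_1\cos m\phi\rangle=\frac{\eta\,q^m}{\sinh^2\eta},\\
\langle\bar k_2\cos m\phi\rangle&=2\eta\,(\delta_{m0}\coth\eta-q^m),\qquad
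\langle\bar k_3\rangle=\langle\bar k_2\rangle-4\lambda(q^2)\coth\eta .
\end{aligned}
\end{equation}
For $k_1$, $k_2$ and $k_3$ the integrals are standard Euler sums. For $k_0$ one has $P[k_0]=2E[k_0]-8J$ and, by parts, $E[k_0]=(E[k_1]+4J)/3$, where
\begin{equation}
J=\int_0^\infty\rd\eta\,\frac{\eta\coth\eta-1}{\sinh^2\eta}\,\lambda(q^2)=\frac14 .
\end{equation}
The values are
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&k_0&k_1&k_2&k_3\\ \hline
\gamma_{0\infty}&\frac43\zeta_2+\frac23&4\zeta_2&4\zeta_3&-8\zeta_3\\
E&2\zeta_3+\frac13&6\zeta_3&\frac72\zeta_4&\\
P&4\zeta_3-\frac43&12\zeta_3&17\zeta_4&
\end{array}
\end{equation}
The blank entries will not be needed.

For the mass, Poisson's formula gives $s_{0z}+s_{z\infty}=\Li(x)-\lambda\ln x-2\lambda^2$, with $x=|z|^2$ and $\lambda=\lambda(x)$. Integration with $\rd x/x$ yields $(\cK s)_{0\infty}=-2\zeta_3$. This establishes the terms linear in $t$ for $\kappa=0$.

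\paragraph{A change of ordering variable.}
For $\kappa=0$, both $k_3$ and $s_{ij}$ can be removed by ordering emissions in $\omega$. We use the transformation of Balitsky and Chirilli \cite{BC} in reverse:
\begin{equation}
\hat G_{ij}=G_{ij}-aF_{ij},\qquad F_{ij}=\int_zW_{ij}\ln W_{ij}\,(\theta_zG_{iz}G_{zj}-G_{ij}),
\end{equation}
with the usual subtraction for $j=\infty$. Then $\hat G_{ij}=1$ at $t=0$, and the equation acquires $a$ times the commutator of the one-loop evolution with $F$.

The cubic term of the commutator is $-W_{ij}(z_1)W_{ij}(z_2)\,k_3\,\theta_1\theta_2G_{i1}G_{12}G_{2j}$, which cancels the cubic $k_3$ term of $M_{ij}/2$. For the remaining terms, cut off all separations at $\delta$, and put $l_\delta=\ln\delta^2$ and $l_{ij}=\ln|z_i-z_j|^2$. Then
\begin{equation}
\begin{gathered}
\int_zW_{ij}=2(l_{ij}-l_\delta),\qquad \int_zW_{ij}\ln W_{ij}=l_\delta^2-l_{ij}^2,\\
\int_{z_2}W_{ij}(z_2)\,\bar k_3=-2\big(l_\delta+\ln W_{ij}(z_1)\big)^2 .
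\end{gathered}
\end{equation}
The coefficient of $W_{ij}(z_1)V_1$ in the commutator is therefore
$-2(l_{i1}-l_{ij})(l_{1j}-l_{ij})-(l_\delta+\ln W_{ij}(z_1))^2$.
The square cancels against the $k_3$ subtraction terms in $M_{ij}/2$. The regions within a distance of order $\delta$ of either end add a constant times $G_{ij}$. This constant is fixed because $\hat G=1$ must be a solution when there is no veto. In all, $k_3$ is replaced by
\begin{equation}
\label{eq:dl}
-2a\int_zW_{ij}\,(l_{iz}-l_{ij})(l_{zj}-l_{ij})\,(\theta_z\hat G_{iz}\hat G_{zj}-\hat G_{ij}).
\end{equation}

The virtual part of Eq.~(\ref{eq:dl}) is $8\zeta_3a\,\hat G_{ij}$, half from each end. For $j=\infty$ the double logarithm is absent, and only the constant $4\zeta_3a$ from the finite end survives. It equals $-\frac a2\gamma_{0\infty}[k_3]$, which checks Eq.~(\ref{eq:table}), and it cancels when $\cK$ is applied. For the dipole $(0,z)$ at $t=0$, Eq.~(\ref{eq:dl}) equals $2a\,d(x)$, where
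\begin{equation}
d(x)=\int_0^x\rd u\,\frac{\ln^2u-2\ln u\ln(1-u)}{1-u},\qquad \int_0^1\frac{\rd x}x\,d(x)=5\zeta_4 .
\end{equation}

To return to $\ln G_{0\infty}$ we add $a\,h(t)$, where $h=F_{0\infty}/G_{0\infty}$. By Eq.~(\ref{eq:LL}),
\begin{equation}
\label{eq:h}
h(t)=\int_0^1\frac{\rd x}x\ln\frac1x\,\Big(\frac{G_{0z}G_{z\infty}}{G_{0\infty}}-1\Big)=-2\zeta_3t-2\zeta_4t^2+\dots
\end{equation}
Iterating the equation for $\hat G$ once now gives
\begin{equation}
\label{eq:c2a}
c_2\big|_{\kappa=0}=\frac14\big[m_{0\infty}-(\cK\gamma)_{0\infty}\big]_{k_3\to0}+5\zeta_4-2\zeta_4 .
\end{equation}

\paragraph{The two-loop rate of a general dipole.}
Eq.~(\ref{eq:gam}) is M\"obius invariant. It depends only on $\Xi=|1-z_i\bar z_j|^2/|z_i-z_j|^2$, which is $1/x$ for the dipole $(0,z)$ and $x$ for $(z,\infty)$. We compute its derivative.

In the coordinate $\eta'+i\phi'=\ln[(z-z_i)/(z-z_j)]$ the measure $W_{ij}\rd^2z$ is flat. Up to a translation, the unit circle becomes $\cosh\eta'=p\cos\phi'$ for $\Xi>1$, or $\sinh\eta'=p\cos\phi'$ for $\Xi<1$, where $p^2=\Xi/|\Xi-1|$. Its normal makes an angle $\alpha$ with the $\eta'$ axis, with $\sin\alpha=\sqrt\Xi\sin\phi'$. Each value of $\sin\alpha$ occurs twice. When $p$ grows, an element of the curve sweeps out the area $|\rd\alpha|\,\rd p/p$.

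A swept point $z_1$ changes $\gamma$ by the integral of $W_{ij}\bar k$ over the side it leaves, minus that over the side it joins. Send $z_1$ to infinity and $z_{i,j}$ to $\pm(c+i\bar c)$, with $c=\sin\alpha$ and $\bar c=\cos\alpha$, and write $z_2=X+iY$. The circle becomes a horizontal line at distance $\sqrt{\Xi-c^2}$ from the origin, and the side being left contains the origin. The integrand is even in $z_2$, so the difference is an integral over a strip:
\begin{equation}
\Phi(\Xi)\equiv\frac{\rd\gamma}{\rd\ln p^2}=\int_{-\pi/2}^{\pi/2}\frac{\rd\alpha}\pi\int_{Y^2<\Xi-c^2}\rd Y\;T,\qquad T=\int_{-\infty}^\infty\frac{\rd X}\pi\,W_{ij}\bar k .
\end{equation}

With $U=|z_2-z_i|^2$, $U'=|z_2-z_j|^2$ and $\Lambda=\ln(U/U')/(U-U')$, the integrands for $k_0$, $k_1$ and $k_2$ are
\begin{equation}
\tfrac12(U+U')\Lambda-1,\qquad 2\Lambda,\qquad \frac{4(U+U')-(U-U')^2}{UU'}\,\Lambda .
\end{equation}
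Note that $U-U'$ is linear in $X$. We split the logarithm into parts analytic in the upper and lower half $X$ planes and take residues. For $Y>0$, with $\beta=\arctan[c/\max(Y,\bar c)]$, this gives $T_1=2\beta/c$ and
\begin{equation}
\begin{aligned}
T_0&=\frac{(c^2+Y^2)(\beta-c\bar c)}{c^3},&
T_2&=\frac{4c\beta+2Y\ln\frac{\bar c+Y}{\bar c-Y}}{c^2+Y^2}&&(Y<\bar c),\\
T_0&=\frac{(c^2+Y^2)\beta-cY}{c^3},\quad&
T_2&=\frac{4c\beta+2Y\ln\frac{Y^2-\bar c^2}{Y^2+c^2}}{c^2+Y^2}\quad&&(Y>\bar c).
\end{aligned}
\end{equation}

Now $\Phi'(\Xi)=\int(\rd\alpha/\pi)\,T/Y$, evaluated at $Y=\sqrt{\Xi-c^2}$. In both ranges of $\Xi$, the substitution $\sin\beta=\sqrt x\sin\chi$ with $x=\min(\Xi,1/\Xi)$ turns this into a uniform average over $\chi$. It can be done term by term with
\begin{equation}
\frac\beta{\cos\beta}=\sum_{m\ge0}\frac{4^mm!^2}{(2m+1)!}\sin^{2m+1}\beta,\qquad
\langle\sin^{2m}\chi\rangle=\frac{(2m)!}{4^mm!^2}.
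\end{equation}
The same series at imaginary argument deals with the logarithm in $T_2$ for $Y<\bar c$. With $\varrho=\sqrt\Xi$ and $A=\frac12\ln\big|\frac{1+\varrho}{1-\varrho}\big|$, we find
\begin{equation}
\Phi_0'=\tfrac12\big[(\varrho+\varrho^{-1})A-1\big],\qquad \Phi_1'=\frac{2A}\varrho,\qquad \Phi_2'=\frac{4\lambda(\Xi)}\Xi\,\Theta(1-\Xi).
\end{equation}
Since $\Phi$ is continuous and $\Phi(0)=0$,
\begin{equation}
\label{eq:Phi}
\begin{gathered}
\Phi_0=\Big(\varrho+\frac{\varrho^3}3\Big)A+\frac23\ln|1-\Xi|-\frac\Xi3,\qquad
\Phi_1=4\varrho A+2\ln|1-\Xi|,\\
\Phi_2=4\,\Li\big(\min(\Xi,1)\big).
\end{gathered}
\end{equation}

As $x\to0$ we have $\gamma_{0z}\to0$ and $\gamma_{z\infty}\to\gamma_{0\infty}$. Integration by parts then gives
\begin{equation}
(\cK\gamma)_{0\infty}=\int_0^1\rd x\,\frac{\ln(1/x)}{1-x}\Big[\Phi(1/x)+\frac{\Phi(x)}x\Big].
\end{equation}
For $k_2$ this is $10\zeta_4+7\zeta_4$. For $k_1$ the bracket is $8A/\sqrt x-2(1+1/x)\lambda-2\ln x$, which gives $(14-6+4)\zeta_3$. For $k_0-k_1/3$ it is $[(1-x)^2A/\sqrt x-1-x]/3x$, which gives $-\frac43$. Comparing with Eq.~(\ref{eq:table}), in all three cases
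\begin{equation}
\label{eq:KP}
(\cK\gamma[k])_{0\infty}=P[k].
\end{equation}

This equality is a strong check, because the two sides were obtained by different methods and conformal symmetry requires them to agree. The rate $\gamma[k]$ is the action of $k$ on $(\theta_1-\theta_2)^2$, and a conformally invariant kernel commutes with the linearised one-loop kernel on the whole sphere. The latter maps $(\theta_1-\theta_2)^2$ to $2\theta_1\theta_2\ell_{12}$ plus its mirror image. The two orders of action thus give $2\cK\gamma$ and $2P$.

Substituting Eqs.~(\ref{eq:table}) and (\ref{eq:KP}) in Eq.~(\ref{eq:c2a}) gives Eq.~(\ref{eq:c2}) for $\kappa=0$.

\paragraph{The broadening.}
By Eq.~(\ref{eq:init}), going to $\kappa=1$ adds $-\sum_{m\ge1} f^{(m)}/m^2$ to $s$, where $f^{(m)}_{ij}=|z_i^m-z_j^m|^2$ and $f^{(m)}_{i\infty}=|z_i|^{2m}$. Adding $af$ to the initial condition changes $\ln G_{0\infty}$ by
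\begin{equation}
a\,t\,(\cK f)_{0\infty}+\frac{at^2}2\Big[(\cK^2f)_{0\infty}-2\int_0^1\frac{\rd x}x\,\lambda(x)\,(f_{0z}+f_{z\infty})\Big].
\end{equation}
Here $(\cK f^{(m)})_{0\infty}=2/m$. Symmetrising in the two emissions and using Poisson's formula,
\begin{equation}
(\cK^2f^{(m)})_{0\infty}=\frac2m\int_0^1\frac{\rd u}u\Big[\frac{1+u}{1-u}(1-u^m)-1-u^m\Big]=\frac4m\sum_{j=1}^{m-1}\frac1j .
\end{equation}
We sum over $m$ with $\sum_{m>j}1/(m^3j)=\zeta_4/4$ and $\int_0^1\lambda\,\Li\,\rd x/x=5\zeta_4/4$. The change is $a(-2\zeta_3t+2\zeta_4t^2)$, which completes the derivation of Eq.~(\ref{eq:lng}).

\paragraph{The hemisphere soft function.}
Let $S(\mu_1,\mu_2)$ be the Laplace-space soft function for the two masses, with $\mu_i=Qe^{-\gamma_E}/\nu_i$ and $\mu_1\ll\mu_2$. Its non-global part is
\begin{equation}
\mathcal N=\frac{S(\mu_1,\mu_2)}{\sqrt{S(\mu_1,\mu_1)\,S(\mu_2,\mu_2)}}.
\end{equation}
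An emission in the disc is now limited by $\omega|z|^2<\mu_2$, whereas the evolution stops at $\omega|z|=\mu_2$. The difference is the integral in Eq.~(\ref{eq:h}). Hence $\mathcal N=g\,[1+ra(\mu_2)h(t)]$, with $\kappa=0$ and $t=t(\mu_1,\mu_2)$.

For $L=\ln(\mu_2/\mu_1)$ and $a_0=\as(\sqrt{\mu_1\mu_2})/4\pi$, this gives
\begin{align}
\label{eq:hemi}
\ln\mathcal N={}&C_Fa_0^2\Big\{-8\zeta_2C_AL^2+\Big[C_A\Big(\frac{88}3\zeta_2-8\zeta_3-\frac43\Big)+N_f\Big(\frac43-\frac{16}3\zeta_2\Big)\Big]L+\cO(1)\Big\}\nonumber\\
&+C_Fa_0^3\Big\{\frac{32}3\zeta_3C_A^2L^3+\Big[C_A^2\Big(34\zeta_4+88\zeta_3-\frac{1072}9\zeta_2+\frac{20}3\Big)\nonumber\\
&\qquad+C_AN_f\Big(16\zeta_3+\frac{160}9\zeta_2-\frac43\Big)-C_FN_f\Big(32\zeta_3+\frac{16}3\Big)\Big]L^2+\cO(L)\Big\}.
\end{align}
The first line agrees with the direct two-loop calculations \cite{KSSZ,HLSWZ}. Nothing was fitted to them, so this tests the kernel, the initial condition and the division by $\sqrt{S_{\rm both}}$ together. The $a_0^3L^2$ term is new. For $N_c=3$ and $N_f=5$, the three terms in its square bracket are about $-420$, $707$ and $-292$. They nearly cancel, so the exact colour factors matter.

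\section{Conclusions}

Eq.~(\ref{eq:main}) resums the light hemisphere mass and the narrow jet broadening at NNLL accuracy. Beyond the known global factors, the two variables differ only in the initial condition (\ref{eq:init}) and the soft scale (\ref{eq:mubar}). The latter accounts for all the effects of recoil on the non-global logarithms. We solved the evolution through three loops with exact colour dependence, and obtained the $\as^3L^2$ term of the hemisphere soft function.

From $\cO(\as^4)$ onwards the non-global factors rely on the planar limit. We have not solved Eq.~(\ref{eq:evol}) numerically, and the hard corrections (\ref{eq:Hq}) and (\ref{eq:Hg}) are left as convergent double integrals. A comparison with LEP data will need these evaluations, together with fixed-order matching and hadronisation corrections.

\end{document}
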